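# Faithfulness and fullness of the defining representation of superalgebra webs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davidson, Kujawa, Muth and Zhu defined a functor $G_n$ from the web category of a superalgebra $A$ to $\mathfrak{gl}_n(A)$-modules. They proved that it is asymptotically faithful, and full when $A$ is finite-dimensional semisimple, and they asked when it is full in general. We find the exact range of faithfulness for every $A$. For finitely generated $A$ and $n\ge2$, we show that $G_n$ is an equivalence exactly when $A$ has no nonzero finite-dimensional right ideal. We also determine, for every $n$, when $G_n$ is full for finitely generated commutative algebras, and for finite-dimensional algebras that are local, self-injective, or of finite global dimension.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic zero, $A$ is a unital $k$-superalgebra, and $n\ge1$. *Ordinary* means purely even. Tensor products follow the Koszul sign rule.

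Let $V_n=A^{\oplus n}$, written as rows. The wreath product $W_d=W_d(A)=A^{\otimes d}\rtimes\mathfrak S_d$ acts on the left of $V_n^{\otimes d}$, and $\mathfrak{gl}_n(A)$ acts on the right. This gives a map
$$\rho_{n,d}:W_d\longrightarrow E_{n,d}:=\operatorname{End}_{\mathfrak{gl}_n(A)}(V_n^{\otimes d}).$$

The paper [DKMZ] constructs an essentially surjective monoidal functor $G_n$ from $\mathbf{Web}^{A,a}$ to the category of tensor products of symmetric powers of $V_n$. Each object of total thickness $d$ is a retract of the object $1^d$, whose endomorphism algebra is $W_d$. Neither category has nonzero morphisms between different total thicknesses [DKMZ, §§6.1, 8, 9]. Thus $G_n$ is injective (or surjective) on all morphism spaces of thickness $d$ exactly when $\rho_{n,d}$ is.

### Previous results

- Theorem A of [DKMZ] says that $G_n$ is asymptotically faithful; the bound proved is $d\le n$. In this range $\rho_{n,d}$ is bijective for every $A$, by Evseev–Kleshchev [EK]. Grimley–Kujawa [GK] obtain an equivalence of module categories for $n\ge d+1$.
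- For finite-dimensional semisimple $A$, [DKMZ] proves fullness and Howe duality. Its introduction asks to "determine exactly when Schur–Weyl duality holds", that is, when all $\rho_{n,d}$ are surjective.
- Fullness for $A=k[x]/(x^\ell)$ is a case of Vust's theorem [KP]. Cheng–Shu–Zeng [CSZ] give a super version for principal nilpotents.
- For $A=k[t^{\pm1}]$, Fu [Fu] recently proved that $\rho_{n,d}$ is bijective for $n\ge2$ and is not surjective for $n=1$, $d\ge2$. His ground rings are more general than ours. See [FH] for a quantum version.

### New results

For a finite-dimensional simple supermodule $S$, put
$$\delta_n(S)=\begin{cases}(np+1)(nq+1)&\text{if $S$ has type $\mathtt M$ and dimension }p|q,\\ (np+1)(np+2)/2&\text{if $S$ has type $\mathtt Q$ and dimension }p|p.\end{cases}$$

**Theorem 1.** *For any $A$, the map $\rho_{n,d}$ is injective if and only if $d<\delta_n(S)$ for every finite-dimensional minimal graded right ideal $S$ of $A$.*

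**Theorem 2.** *Let $A$ be finitely generated and let $n\ge2$. The following are equivalent:*

1. *$G_n$ is faithful.*
2. *$G_n$ is an equivalence of monoidal supercategories.*
3. *$A$ has no nonzero finite-dimensional right ideal.*

Condition 3 holds for all infinite-dimensional prime algebras, including free algebras, enveloping algebras of nonzero Lie algebras, and quantum tori. It also holds for group algebras of infinite groups. When such an algebra is finitely generated, webs describe all morphisms in all degrees already at $n=2$. Neither $n\ge2$ nor finite generation can be dropped (Theorem 4 and Example 4.2).

Let $\hat A=A\rtimes\mathbb Z/2$ be the ordinary algebra whose modules are the $A$-supermodules with even maps. If $A$ is ordinary, then $\hat A=A\times A$.

**Theorem 3.** *Let $A$ be finite-dimensional, and fix any $n\ge1$.*

*(a) If $G_n$ is full, then $\hat Ae\hat A$ is a projective left module for every idempotent $e\in\hat A$. Moreover, the quiver of $\hat A$ has at most one loop at each vertex, and is acyclic once the loops are removed.*

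*Suppose now that $A$ is ordinary.*

*(b) If $A$ has finite global dimension, or more generally if its quiver has no loops, then $G_n$ is full if and only if $A$ is hereditary.*

*(c) If $A$ is local or self-injective, then $G_n$ is full if and only if $A\cong\prod_iM_{r_i}(k[x]/(x^{\ell_i}))$.*

*(d) In general, $G_n$ is full if and only if $k[\overline O]=k[O]$, where $O$ is the orbit of $A^{\oplus n}$ in the variety of left $A$-modules.*

By (a), no $G_n$ is full for the exterior superalgebra on one generator, or for the zigzag superalgebra of a finite graph with an edge. In both cases the quiver of $\hat A$ has a $2$-cycle. These are two of the motivating examples of [DKMZ].

**Theorem 4.** *Let $A$ be ordinary, commutative and finitely generated. Then $G_n$ is full if and only if $A\cong k[x]/(f)\times B$, where $f\ne0$ and every associated prime $\mathfrak p$ of $B$ satisfies*
$$\dim B/\mathfrak p\ge1\quad(\text{if }n\ge2),\qquad\qquad \dim B/\mathfrak p\ge2\quad(\text{if }n=1).$$
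*Either factor may be zero.*

Section 7 deduces Howe dualities for non-semisimple algebras.

We do not classify fullness for all $A$. For example, if a connected ordinary finite-dimensional algebra has both loops and other arrows, we have the restrictions (a) and the exact criterion (d), but no explicit list.

## 2. Reduction to an idempotent

Write $W=W_d$ and $R=A^{\otimes d}$. For $a\in A$, let $a_i\in R$ denote $a$ placed in position $i$.

Let $e=e_{n,d}\in k\mathfrak S_d$ be the sum of the central idempotents of the partitions with at most $n$ rows. By Young's rule, the ideal $e\,k\mathfrak S_d$ is generated by the averaging idempotents $s_\pi$ of the Young subgroups, where $\pi$ runs over set partitions with at most $n$ blocks.

As a left $W$-module, $V_n^{\otimes d}\cong W\otimes_{k\mathfrak S_d}(k^n)^{\otimes d}$. So each of $V_n^{\otimes d}$ and $We$ is a summand of a finite direct sum of copies of the other, and they have the same bicommutant. Also $U(\mathfrak{gl}_n(A))$ maps onto $\operatorname{End}_W(V_n^{\otimes d})=(M_n(A)^{\otimes d})^{\mathfrak S_d}$ [DKMZ, §11.1]. Hence $\rho_{n,d}$ identifies with left multiplication
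$$W\longrightarrow\operatorname{End}_{eWe}(We).\tag{2.1}$$

We use the standard localization attached to an idempotent $e$ of a ring $\Lambda$. A right module $M$ is *$e$-torsion* if $Me=0$. It is *$e$-torsion-free* if it has no nonzero $e$-torsion submodule. Put
$$Q_eM=\operatorname{Hom}_{e\Lambda e}(\Lambda e,Me),\qquad(\phi w)(x)=\phi(wx),$$
and define $\eta:M\to Q_eM$ by $\eta(m)(x)=mx$.

The kernel of $\eta$ is the largest $e$-torsion submodule of $M$. For $x\in\Lambda e$ we have $\phi x=\eta(\phi(x))$. It follows that $\operatorname{coker}\eta$ is $e$-torsion and that $Q_eM$ is $e$-torsion-free. We will use the following consequence.

> **(L)** If $M\subseteq M'$, the module $M'$ is $e$-torsion-free, and $M'/M$ is $e$-torsion, then $M'$ embeds in $Q_eM'=Q_eM$, compatibly with $M$.

By (2.1), $E_{n,d}=Q_eW$ and $\rho_{n,d}=\eta$.

**Lemma 2.1.** *(a) If $A=A'\times A''$ with $\dim A'<\infty$, then $\rho^A_{n,d}$ is a direct sum of maps $\rho^{A'}_{n,j}\otimes\rho^{A''}_{n,d-j}$, and every $0\le j\le d$ occurs.*

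*(b) Let $f$ be an even idempotent with $AfA=A$. Then $\rho_{n,d}$ is injective (or surjective) if and only if $W_d(fAf)\to\operatorname{End}_{\mathfrak{gl}_n(A)}((fV_n)^{\otimes d})$ is.*

*Proof.* (a) Decompose $V_n^{\otimes d}$ according to the set $J$ of positions occupied by $A'^{\oplus n}$. The identity matrix of $\mathfrak{gl}_n(A')$ acts on this summand by $|J|$. So there are no maps between the summands for $J$ and $J'$ unless $|J|=|J'|=j$. In that case, after permuting positions, the space of maps is $E^{A'}_{n,j}\otimes E^{A''}_{n,d-j}$. The corresponding piece of $W$ is $W_j(A')\otimes W_{d-j}(A'')$.

(b) Put $F=f^{\otimes d}$. Since $WFW=W$, a $W$-bimodule $Y$ is zero exactly when $FYF=0$. Apply this to the kernel and cokernel of $\rho_{n,d}$. ∎

## 3. The exact range of faithfulness

Let $L=\{b\in A:\dim bA<\infty\}$. This is a graded right ideal.

For $d\ge2$, let $W'\cong W_{d-1}$ be the subalgebra of $W$ on positions $2,\dots,d$. Put $e'=e_{n,d-1}\in W'$ and $\Lambda=A\otimes W'\subseteq W$. Then $W$ is a free right $\Lambda$-module with basis $1,(1\,2),\dots,(1\,d)$.

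The next lemma drives the proofs of both Theorems 1 and 2.

**Lemma 3.1.** *Let $X$ be a right $W$-module with $Xe=0$, and let $N$ be a right $W'$-supermodule. Every $\Lambda$-linear map $f:X\to A\otimes N$ satisfies $f(X)e'\subseteq L\otimes N$.*

*Proof.* The space $Xe'$ is spanned by $\mathfrak S_{d-1}$-translates of elements $x=xs_\pi$, where $\pi$ partitions $\{2,\dots,d\}$ into at most $n$ blocks. It suffices to show that $f(x)\in L\otimes N$ for such $x$.

Add $1$ to a block $B$ of $\pi$, obtaining a partition $\pi^+$. Since $Xe=0$, we have $xa_1s_{\pi^+}=0$ for all $a\in A$. The element $xa_1$ is fixed by $s_\pi$, and $s_{\pi^+}$ is a nonzero multiple of $s_\pi(1+\sum_{j\in B}(1\,j))$. Therefore
$$xa_1=-\sum_{j\in B}x\,(1\,j)\,a_j.$$

Choose a finite-dimensional subspace $F\subseteq A$ such that $f(x(1\,j))\in F\otimes N$ for all $j\in B$. As $a_j\in W'$, we get $f(x)a_1\in F\otimes N$ for every $a$. Write $f(x)=\sum b_t\otimes\nu_t$ with the $\nu_t$ homogeneous and linearly independent. Then $b_ta\in F$ for all homogeneous $a$, so $b_t\in L$. ∎

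### Proof of Theorem 1

**Semisimple algebras.** Suppose first that $A$ is finite-dimensional and simple, with simple right supermodule $S$. Let $f$ be a primitive even idempotent. Then $fV_n\cong S^{\oplus n}$ up to parity. The algebra $W_d(fAf)$ is $k\mathfrak S_d$ in type $\mathtt M$ and the Sergeev algebra in type $\mathtt Q$. Both are semisimple.

By the dualities of Berele–Regev and Sergeev [CW, Ch. 3]:

- the simple $\mathfrak S_d$-modules in $(k^{a|b})^{\otimes d}$ correspond to the partitions of $d$ with $\lambda_{a+1}\le b$;
- the simple Sergeev supermodules in $(k^{a|a})^{\otimes d}$ correspond to the strict partitions of $d$ with at most $a$ parts.

Some simple module is missing exactly when $d\ge(a+1)(b+1)$, respectively $d\ge(a+1)(a+2)/2$. By Lemma 2.1, the theorem holds for all finite-dimensional semisimple $A$.

**Necessity.** Let $S\subseteq A$ be a finite-dimensional minimal graded right ideal with $d\ge\delta_n(S)$. Put $\bar A=A/\operatorname{ann}S$, a finite-dimensional simple superalgebra. The right ideal $Y=S^{\otimes d}\,k\mathfrak S_d$ of $W$ is a $W_d(\bar A)$-module. It is faithful, because $W_d(\bar A)$ is a direct sum of copies of $Y$ up to parity.

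By the semisimple case, $\bar K=\ker\rho^{\bar A}_{n,d}$ is nonzero. Then $Y\bar K$ is a nonzero $e$-torsion right ideal of $W$. So $\rho_{n,d}$ is not injective.

**Sufficiency.** Let $d$ be minimal with $K=\ker\rho_{n,d}\ne0$. Then $d\ge2$, and $W'$ is $e'$-torsion-free.

Let $f:W\to\Lambda=A\otimes W'$ be any coordinate projection. By Lemma 3.1, the image of $f(K)$ in the free $W'$-module $(A/L)\otimes W'$ is $e'$-torsion, hence zero. Thus $K\subseteq k\mathfrak S_d\,(L\otimes A^{\otimes(d-1)})$. Since $K$ is stable under conjugation by $\mathfrak S_d$, we obtain
$$K\subseteq k\mathfrak S_d\,L^{\otimes d}.$$

Choose a finite-dimensional graded right ideal $L_0$ with $K_0=K\cap k\mathfrak S_d\,L_0^{\otimes d}\neq0$. Put $A_0=A/\operatorname{ann}L_0$. The radical of $A_0$ generates a nilpotent ideal of $W_d(A_0)$. This ideal kills a nonzero submodule $K_1$ of $K_0$, and then
$$K_1\subseteq k\mathfrak S_d\,(\operatorname{soc}L_0)^{\otimes d}.$$

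Let $\bar A=A/\operatorname{ann}(\operatorname{soc}L_0)$. The semisimple algebra $W_d(\bar A)$ has the nonzero $e$-torsion module $K_1$, so $\rho^{\bar A}_{n,d}$ is not injective. By the semisimple case, $d\ge\delta_n(S)$ for some simple summand $S$ of $\operatorname{soc}L_0$. ∎

## 4. Faithfulness implies fullness

**Lemma 4.1.** *If $A$ is finitely generated, then $R=A^{\otimes d}$ is a finitely generated right $R^{\mathfrak S_d}$-module.*

*Proof.* We may assume that $A$ is free on finitely many homogeneous generators. Grade it by word length, with augmentation ideal $A_+$. Put $\Delta(a)=\sum_ia_i$. By induction on degree, it suffices to show that the left ideal $\mathcal L=R\,\Delta(A_+)$ has finite codimension. We show that $u_i\in\mathcal L$ for every $i$ and every $u\in A_+^t$, where $t=2^d-1$.

Suppose first that $A$ is ordinary, and let $a\in A_+$. By Newton's identities, the elementary symmetric functions of positive degree in $a_1,\dots,a_d$ lie in $\mathcal L$. Expanding $\prod_j(a_i-a_j)=0$ gives $a_i^d\in\mathcal L$. Let $\mathcal P$ be the span of the $d$th powers of elements of $A_+$. We have shown that $u_i\in\mathcal L$ for all $u\in A\mathcal P$.

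By linearization, $\mathcal P$ contains $\sum_{p+q=d-1}a^pba^q$ for all $a,b\in A_+$. Taking $b=[a,c]$ gives $[a^d,c]\in\mathcal P$. Hence $A\mathcal P$ is a two-sided ideal. The Nagata–Higman theorem [Hi] says that, in characteristic zero, the identity $x^d=0$ forces all products of length $2^d-1$ to vanish. So $A_+^t\subseteq A\mathcal P$, as required.

For the super case, apply this result to the ordinary free algebra on $x^1,\dots,x^t$. We get an identity $(x^1\cdots x^t)_i=\sum r\,\Delta(v)$, where each $r$ is a multiple of a tensor of words and each $v$ is a nonempty word. Take its multilinear component. Given homogeneous $y^j\in A_+$, substitute $x^j=\theta_jy^j$. Here $\theta_j=1$ if $y^j$ is even, and the other $\theta_j$ are independent Grassmann variables. The coefficient of $\prod\theta_j$ shows that $(y^1\cdots y^t)_i\in\mathcal L$. ∎

### Proof of Theorem 2

Theorem 1 gives $1\Leftrightarrow3$, and $2\Rightarrow1$ is clear. Assume 3, so that $L=0$ and $\rho_{m,d}$ is injective for all $m\ge1$ and all $d$. We prove that $\rho_{n,d}$ is surjective by induction on $d$. For $d\le1$ we have $e=1$, so let $d\ge2$.

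Put $E=Q_eW\supseteq W$ and $X=E/W$, so that $Xe=0$. Let $s=e_{1,d-1}\in W'$ be the symmetrizer on positions $2,\dots,d$. It is the averaging idempotent of a set partition with two blocks. Since $n\ge2$, we have $s=es$, and hence $Xs=0$.

**Step 1: $E$ is $s$-torsion-free as a $\Lambda$-module.** Suppose that $\phi\in E$ satisfies $\phi\Lambda s=0$. Then
$$\phi We_{1,d}=\phi Rs\,e_{1,d}=0.$$
So the subset $\phi We$ of $W$ lies in $\ker\rho_{1,d}=0$. Since $E$ is $e$-torsion-free, $\phi=0$.

**Step 2: $X$ embeds in a sum of modules $A\otimes N$.** By Step 1 and (L), applied to $\Lambda$ and $s$, the module $X$ embeds in $(Q_s\Lambda/\Lambda)^{\oplus d}$.

Put $R'=W's\cong A^{\otimes(d-1)}$ and $\Gamma=sW's\cong(A^{\otimes(d-1)})^{\mathfrak S_{d-1}}$. There is a natural algebra map
$$A\otimes Q_sW'=A\otimes\operatorname{End}_\Gamma(R')\longrightarrow\operatorname{End}_{A\otimes\Gamma}(A\otimes R')=Q_s\Lambda.$$
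Restriction to $1\otimes R'$ identifies its target with $\operatorname{Hom}_\Gamma(R',A\otimes R')$. By Lemma 4.1, $\operatorname{Hom}_\Gamma(R',-)$ commutes with direct sums, so the map is bijective. We obtain an embedding of $\Lambda$-modules
$$X\hookrightarrow(A\otimes N)^{\oplus d},\qquad N=Q_sW'/W'.\tag{4.1}$$

**Step 3: $N$ is $e'$-torsion-free.** Let $M/W'\subseteq N$ be an $e'$-torsion submodule. The module $M\subseteq Q_sW'$ is $s$-torsion-free. It is therefore $e'$-torsion-free, because $s=e's$. By (L), it embeds in $Q_{e'}W'$, which equals $W'$ by induction. Thus $M=W'$.

Finally, Lemma 3.1 applied to (4.1) gives $Xe'=0$, since $L=0$. But (4.1) embeds the $W'$-module $X$ in a direct sum of copies of $N$. By Step 3, $X=0$. ∎

**Example 4.2 (finite generation is needed).** Let $A$ be the algebra of locally constant $k$-valued functions on the Cantor set $C$. It has no nonzero finite-dimensional ideal, so $G_n$ is faithful.

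Take $d=n+1$ and $\epsilon=\sum_\sigma\operatorname{sgn}(\sigma)\sigma$. Elements $v\in V_n^{\otimes d}$ are locally constant maps $C^d\to(k^n)^{\otimes d}$. The map $\epsilon v$ vanishes on the small diagonal, and hence near it. Choose a locally constant function $f$ on the complement of this diagonal that takes infinitely many values. Then $v\mapsto f\epsilon v$ belongs to $E_{n,d}$.

Suppose this operator is $\rho_{n,d}(w)$. Injectivity gives $1_Uw=1_Uf\epsilon$ for every clopen set $U$ disjoint from the diagonal. So the coefficient of the identity permutation in $w$ takes infinitely many values, which is impossible.

## 5. Finite-dimensional algebras

### 5.1. Fullness and orbit closures

Let $A$ and a left $A$-supermodule $M$ be finite-dimensional. Let $\mathfrak g$ be the supercentralizer of $A$ in $\mathfrak{gl}(M)$. Say that $M$ *has property* (SW) if $W_d\to\operatorname{End}_{\mathfrak g}(M^{\otimes d})$ is onto for all $d$. For $M=V_n$, this is fullness of $G_n$.

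Let $O\subseteq\operatorname{Hom}_k(A,\operatorname{End}M)$ be the orbit of the structure map under $H=GL(M_{\bar0})\times GL(M_{\bar1})$. Then $k[\overline O]\subseteq k[O]\subseteq k[H]$. We say that $O$ has *small boundary* if $\overline O\setminus O$ is empty or has codimension at least two in $\overline O$.

**Proposition 5.1.** *(a) If $A$ and $M$ are purely even, then* (SW) *is equivalent to $k[\overline O]=k[O]$.*

*(b) In general,* (SW) *implies that $O$ has small boundary.*

*Proof.* The sufficiency in (a) follows Kraft and Procesi's proof of Vust's theorem [KP]. The stabilizer $\operatorname{Aut}_A(M)$ is connected, with Lie algebra $\mathfrak g$. So any $\phi\in\operatorname{End}_{\mathfrak g}(M^{\otimes d})$ is the value at the structure map of an equivariant morphism $O\to\operatorname{End}(M^{\otimes d})$.

If $k[\overline O]=k[O]$, this morphism extends to $\overline O$. By reductivity it extends to an equivariant polynomial map on $\operatorname{End}(M)^{\dim A}$. By the first fundamental theorem for $GL(M)$, such maps are spanned by products of traces of words times operators $\sigma(w_1\otimes\cdots\otimes w_d)$, where the $w_i$ are words in the matrices. Evaluating at the structure map shows that $\phi$ comes from $W_d$.

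Now assume (SW), in the super setting. Let $\mathcal F$ be the coordinate superalgebra of the supergroup $GL(M)$, with generic matrix $h$. Let $\mathcal B=\mathcal F^{\mathfrak g}$ be the invariants under right translation.

*Claim: $\mathcal B$ is generated by the entries of $hah^{-1}$ for $a\in A$.*

These entries are invariant. For the converse, recall that $\mathcal F$ is a direct sum of finite-dimensional projective $GL(M)$-supermodules. Indeed, it is coinduced from the semisimple $H$-module $k[H]$, and induction and coinduction from $\mathfrak{gl}(M)_{\bar0}$ agree (see [Se]). The matrix coefficient maps give a surjection onto $\mathcal F$ from a direct sum of modules $M^{\otimes p}\otimes M^{*\otimes q}$ and their parity shifts. By projectivity it splits.

Hence $\mathcal B$ is spanned by matrix coefficients of $\mathfrak g$-invariant tensors. As $\mathrm{id}_M\in\mathfrak g$, only $p=q$ contributes. By (SW), these coefficients are spanned by entries of operators $\sigma(ha^1h^{-1}\otimes\cdots\otimes ha^ph^{-1})$ with $a^i\in A$. This proves the claim.

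In the purely even case $\mathcal B=k[O]$, so the claim completes (a).

For (b), let $\mathcal J\subset\mathcal F$ be the nilpotent ideal generated by the odd elements. Each $\mathcal J^t/\mathcal J^{t+1}$ is free over the domain $\mathcal F/\mathcal J=k[H]$. By the claim, $\mathcal B$ is Noetherian and its image in $k[H]$ is $k[\overline O]$.

Choose $t\ge0$ maximal with $\mathcal T=\mathcal B\cap\mathcal J^t\ne0$. The ideal $\mathcal T$ of $\mathcal B$ is killed by $\mathcal B\cap\mathcal J$. So it is a nonzero finitely generated $k[\overline O]$-submodule of $\mathcal J^t/\mathcal J^{t+1}$. We show that it is stable under every $f\in k[O]$.

Choose even $f_i,g_i\in\mathcal B$ whose reductions satisfy $\bar g_if=\bar f_i$, with the $\bar g_i$ having no common zero on $O$. Since $H$ is affine and $\mathcal J$ is nilpotent, $\sum u_ig_i=1$ for some even $u_i\in\mathcal F$. For $b\in\mathcal T$, put $b'=\sum u_if_ib\in\mathcal J^t$. Each $g_jf_i-g_if_j$ lies in $\mathcal B\cap\mathcal J$ and so kills $b$. Therefore
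$$g_jb'=f_jb\quad\text{for all }j.$$
Applying $\partial\in\mathfrak g$ gives $g_j\,\partial b'=0$ for all $j$, so $\partial b'=0$. Thus $b'\in\mathcal T$, and its class modulo $\mathcal J^{t+1}$ is $fb$.

By the determinant trick, $f$ is integral over $k[\overline O]$. Hence every regular function on the smooth variety $O$ extends to the normalization $\tilde X$ of $\overline O$. If the boundary were not small, $\tilde X\setminus O$ would contain a prime divisor $D$. Since $\tilde X$ is normal and affine, $\mathcal O_{\tilde X}(D)$ would have a global section with a pole along $D$. This section would be regular on $O$, a contradiction. ∎

### 5.2. Projective modules with small boundary

**Proposition 5.2.** *Let $B$ be an ordinary finite-dimensional algebra, and let $P$ be a finite-dimensional projective left module whose orbit $O$ has small boundary. Then:*

*(a) $BeP$ is projective for every idempotent $e\in B$;*

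*(b) $\dim\operatorname{Ext}^1_B(S,S)\le1$ for every simple quotient $S$ of $P$.*

*Proof of (a).* Put $U=BeP$ and $C=P/U$, and split $P=U\oplus C$ as a vector space. The block upper triangular module structures $N_z$ with diagonal blocks $U$ and $C$ are parametrized by a vector space $Z$ of cocycles. One of them is $P$. The orbit of a module without self-extensions is open in the module variety [Ga]. So every $N_z$ lies in $\overline O$, and the action map $GL(P)\times Z\to\overline O$ is dominant.

We have $BeN_z=U$ for all $z$. Hence every isomorphism $N_z\to N_{z'}$ lies in the group $H'$ of block upper triangular matrices with diagonal blocks in $\operatorname{Aut}_B(U)\times\operatorname{Aut}_B(C)$. This group preserves the family $Z$. So all nonempty fibres of the action map are isomorphic to $H'$. Since the boundary is small, the closed set
$$Z'=\{z\in Z:N_z\not\cong P\}$$
contains no hypersurface of $Z$.

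Let $\underline{\operatorname{End}}(U)$ be the quotient of $\operatorname{End}_B(U)$ by the maps that factor through a projective module. As $P$ is projective, $N_z$ is the pushout of $0\to U\to P\to C\to0$ along an endomorphism $f$ of $U$, unique modulo maps that extend to $P$. The class of $f$ defines a linear surjection $\theta:Z\to\underline{\operatorname{End}}(U)$.

If $N_z$ is projective, the pushout sequence $0\to U\to U\oplus P\to N_z\to0$ splits. Then $\theta(z)$ has a left inverse, so it is a unit. Thus $Z'$ contains the preimage of the non-units. In a nonzero finite-dimensional algebra, the non-units form a hypersurface. Hence $\underline{\operatorname{End}}(U)=0$, and $U$ is projective.

*Proof of (b).* Suppose that $\operatorname{Ext}^1(S,S)\ne0$, and put $m=\dim\operatorname{Hom}_B(P,S)$.

**A degeneration of $P$.** Let $P_S$ be a summand of $P$ that is a projective cover of $S$. In a decomposition of $1$ into primitive orthogonal idempotents, let $e$ be the sum of those that kill $S$. Then $K'=BeP_S$ is projective by (a), and $\operatorname{Hom}_B(K',S)=0$.

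The module $P_S/K'$ is the largest quotient of $P_S$ whose composition factors are all $S$, so it is not simple. Choose a simple submodule $K/K'$ of it. Then $K\subseteq\operatorname{rad}P$ and $\operatorname{Hom}_B(K,S)=k$. The long exact sequence of $0\to K\to P\to P/K\to0$ shows that $Y=K'\oplus P/K$ satisfies
$$\dim\operatorname{Hom}_B(Y,S)=m,\qquad\dim\operatorname{Ext}^1_B(Y,S)=1.\tag{5.1}$$
The module $Y\oplus S$ is the associated graded of a filtration of $P$. So it defines a point $x_0\in\overline O$, and we identify the underlying vector space with $Y\oplus S$.

**Deforming the submodule $Y$.** We use the standard dimension estimate for Quot schemes, which we prove directly in this case. For $x\in\overline O$, $u\in\operatorname{Hom}_k(Y,S)$ and $a\in B$, write
$$\begin{pmatrix}1&0\\-u&1\end{pmatrix}x(a)\begin{pmatrix}1&0\\u&1\end{pmatrix}=\begin{pmatrix}y(a)&*\\c(a)&s(a)\end{pmatrix}.$$
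The graph of $u$ is a submodule for $x$ exactly when $c=0$. For every $(x,u)$, multiplicativity gives
$$c(ab)=c(a)y(b)+s(a)c(b).\tag{5.2}$$

Regard (5.2) as a linear system in $c$ whose coefficients depend regularly on $(x,u)$. At $(x_0,0)$, its solutions are the $1$-cocycles computing $\operatorname{Ext}^1_B(Y,S)$. By (5.1), they form a space of dimension
$$r=\dim\operatorname{Hom}_k(Y,S)-m+1.$$
Choose $r$ linear forms in $c$ that are jointly injective on this space. They remain jointly injective on the solution space for $(x,u)$ near $(x_0,0)$. So near this point the locus $c=0$ is cut out by $r$ equations. It therefore has an irreducible component $\mathcal I$ through $(x_0,0)$ with
$$\dim\mathcal I\ge\dim\overline O+m-1.$$

A point of $\mathcal I$ is a module $N\in\overline O$ with a submodule $U$. Composition factors are constant in a connected family, so $N/U\cong S$. By semicontinuity we may shrink $\mathcal I$ so that $\dim\operatorname{Hom}_B(U,S)\le m$ throughout. Then $\dim\operatorname{Hom}_B(N,S)\le m+1$. As $U$ is the kernel of a nonzero map $N\to S$, the fibres of $\mathcal I\to\overline O$ have dimension at most $m$.

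The image of $\mathcal I$ thus has codimension at most one. Since the boundary is small, the image meets $O$. So $P$ has a submodule $U$ with $P/U\cong S$ and $\dim\operatorname{Hom}_B(U,S)\le m$. The exact sequence
$$0\to k\to\operatorname{Hom}_B(P,S)\to\operatorname{Hom}_B(U,S)\to\operatorname{Ext}^1_B(S,S)\to0$$
now gives $\dim\operatorname{Ext}^1_B(S,S)\le1$. ∎

### 5.3. Proof of Theorem 3

Part (d) is Proposition 5.1(a).

**(a)** Put $B=\hat A$ and $P=V_n$, a projective $B$-module. Its orbit closure as a $B$-module fibres over the conjugacy class of the grading involution, with fibre the variety $\overline O$ of §5.1. So its orbit has small boundary by Proposition 5.1(b). The same holds for the parity shift $\Pi P$, which is the twist of $P$ by an automorphism of $B$.

Since $P\oplus\Pi P\cong B^{\oplus n}$, Proposition 5.2 shows that every $BeB$ is projective and that each vertex has at most one loop.

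Suppose that $\operatorname{Ext}^1(S_i,S_j)\ne0$ with $i\ne j$, and let $e_i,e_j$ be corresponding primitive idempotents. Then $Be_jBe_i$ is a nonzero proper submodule of $Be_i$. It is a summand of $Be_jB$, hence projective, and it is a quotient of a sum of copies of $Be_j$. Therefore
$$Be_j\text{ is isomorphic to a proper submodule of }Be_i.\tag{5.3}$$
So $\dim Be_i$ strictly decreases along arrows that are not loops. This proves acyclicity.

**(b)** Finite global dimension implies that there are no loops [Ig]. Suppose that there are no loops and that $G_n$ is full. For a simple module $S$, choose $e$ as in the proof of Proposition 5.2(b). Then $P_S/AeP_S=S$, so $\operatorname{rad}P_S=AeP_S$ is projective by (a). Hence $A$ is hereditary.

Conversely, let $A$ be hereditary. By Lemma 2.1(b), it suffices to prove (SW) for $M=\bigoplus_iP_i^{\oplus n_i}$ over the path algebra of an acyclic quiver $Q$, where all $n_i\ge1$. The dimension vector $\mathbf d$ of $M$ satisfies
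$$d_i=n_i+\sum_{\alpha:j\to i}d_j.$$
The module structures with this dimension vector form the smooth irreducible closed subvariety $X=GL(M)\times^{\prod GL(d_i)}\operatorname{Rep}(Q,\mathbf d)$.

For $N\in\operatorname{Rep}(Q,\mathbf d)$, the map $\bigoplus_{\alpha:j\to i}N_j\to N_i$ is a $d_i\times(d_i-n_i)$ matrix with independent entries. The locus where it is not injective is empty or has codimension $n_i+1\ge2$. If all these maps are injective, $N$ has the same top and dimension as $M$, so $N\cong M$. Thus $\overline O=X$ is smooth and the boundary is small. Hence $k[O]=k[\overline O]$, and Proposition 5.1(a) applies.

**(c)** Suppose that $G_n$ is full. If $A$ is self-injective, (5.3) is impossible, because the submodule would split off. So in both cases the quiver has no arrows between distinct vertices, and at most one loop at each vertex. This gives the stated form of $A$.

Conversely, Vust's theorem [KP] says that for any endomorphism $x$ of a finite-dimensional space $M$, the commutant on $M^{\otimes d}$ of the centralizer of $x$ is generated by $\mathfrak S_d$ and $x_1,\dots,x_d$. So every finite-dimensional $k[x]/(x^\ell)$-module has (SW). Now apply Lemma 2.1. ∎

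## 6. Commutative algebras: proof of Theorem 4

**Step 1: maximal associated primes.** Suppose that $G_n$ is full and that $\mathfrak m=\operatorname{ann}(s)$ is a maximal ideal, with $s\in A$. By Krull's intersection theorem, $s\notin\mathfrak m^j$ for some $j$. We claim that $\mathfrak m^j=\mathfrak m^{j+1}$.

Put $r=\dim A/\mathfrak m^{j+1}$ and $d=nr$. With $v_1,\dots,v_n$ the standard basis of $V_n$, define
$$\alpha:V_n^{\otimes d}\to{\textstyle\bigwedge^d}(V_n/\mathfrak m^{j+1}V_n)\cong k,\qquad \omega=\sum_{\sigma\in\mathfrak S_n}\operatorname{sgn}(\sigma)\,sv_{\sigma1}\otimes\cdots\otimes sv_{\sigma n}.$$
An element $g\in\mathfrak{gl}_n(A)$ acts by the scalar $r\operatorname{tr}(g\bmod\mathfrak m)$ both on the target of $\alpha$ and on $\omega^{\otimes r}$. Hence $v\mapsto\alpha(v)\omega^{\otimes r}$ belongs to $E_{n,d}$. By fullness, it is the action of some $w\in W_d$.

If the claim fails, there is a pure tensor $v$ with $\alpha(v)\ne0$ and with one factor in $\mathfrak m^jV_n$. Then $wv$ maps to zero in $(V_n/\mathfrak m^jV_n)^{\otimes d}$. But $\alpha(v)\omega^{\otimes r}$ does not, since $s\notin\mathfrak m^j$. This proves the claim.

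The finitely generated ideal $\mathfrak m^j$ is therefore idempotent, so $A/\mathfrak m^j$ is a direct factor of $A$. By Lemma 2.1 and Theorem 3(c), this factor is $k[x]/(x^\ell)$ for some $\ell$. There are finitely many associated primes. Thus $A\cong k[x]/(f)\times B$, where $B$ has no maximal associated prime.

By the same two results, for an algebra of this form, fullness is equivalent to fullness for $B$. So we may assume from now on that $A\neq0$ has no maximal associated prime. Then $A$ has no nonzero finite-dimensional ideal, and every $\rho_{n,d}$ is injective. For $n\ge2$, Theorem 2 finishes the proof.

**Step 2: $n=1$.** Here $E_{1,d}=\operatorname{End}_{R^{\mathfrak S_d}}(R)$. We adapt the codimension-two argument familiar from Auslander's theorem on skew group rings. See [BH, §1.2] for the facts about grade and depth.

Let $\mathfrak d$ be the kernel of multiplication $A\otimes A\to A$. Let $\mathfrak P\supseteq\mathfrak d$ be the prime corresponding to $\mathfrak p\in\operatorname{Spec}A$. Applying the depth formula for flat local maps twice gives
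$$\operatorname{depth}(A\otimes A)_{\mathfrak P}=2\operatorname{depth}A_{\mathfrak p}+\dim A/\mathfrak p.$$
Here the last fibre is the local ring of $\operatorname{Spec}(A/\mathfrak p)\times\operatorname{Spec}(A/\mathfrak p)$ at the generic point of the diagonal, which is regular of dimension $\dim A/\mathfrak p$.

The grade of $\mathfrak d$ is the minimum of these depths. So it is at least $2$ if every associated prime has dimension at least $2$, and it equals $1$ otherwise.

*Suppose the grade is $1$.* Take $d=2$ and $\sigma=(1\,2)$. Since $\operatorname{Ext}^1_R(R/\mathfrak d,R)\ne0$, some $R$-linear map $h:\mathfrak d\to R$ is not multiplication by an element of $R$. The map $\phi(r)=h(r-\sigma r)$ lies in $E_{1,2}$, and $z\phi=h(z)(1-\sigma)$ for all $z\in\mathfrak d$. If $\phi=u+v\sigma$ with $u,v\in R$, injectivity of $\rho_{1,2}$ gives $h(z)=zu$, a contradiction. So $G_1$ is not full.

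*Suppose the grade is at least $2$.* Let $d\ge2$. For $1\ne\sigma\in\mathfrak S_d$, let $\mathfrak d_\sigma\subseteq R$ be the ideal generated by all $r-\sigma r$. It contains the extension of $\mathfrak d$ from some pair of positions. Hence $\mathfrak a=\prod_{\sigma\ne1}\mathfrak d_\sigma$ has grade at least $2$.

The operator $w\mapsto wr-\sigma(r)w$ preserves the ideal $WeW$ and multiplies the coefficient of each permutation $\tau$ by $\tau r-\sigma r$. Apply one such operator for each $\sigma\ne1$ to $\sum_\tau\tau$. Only the identity term survives, which shows that $\mathfrak a\subseteq WeW$.

For $\phi\in E_{1,d}$ we therefore have $\phi\mathfrak a\subseteq W$. Since $W$ is free over $R$, we have $\operatorname{Ext}^1_R(R/\mathfrak a,W)=0$. So there is $w\in W$ with $(\phi-w)\mathfrak a=0$. The ideal $\mathfrak a$ contains a non-zero-divisor, whose norm $z\in\mathfrak a$ is an invariant non-zero-divisor. Then $z(\phi-w)=(\phi-w)z=0$, and hence $\phi=w$. ∎

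## 7. Howe duality

Let $V_m'=A^{\oplus m}$, written as columns. Say that *Howe duality holds for $(m,n)$* if, on every $S^d(V_m'\otimes_AV_n)$, each of $U(\mathfrak{gl}_m(A))$ and $U(\mathfrak{gl}_n(A))$ maps onto the commutant of the other.

**Corollary 5.** *Howe duality holds:*

- *for all $m,n\ge2$, if $A$ is a finitely generated superalgebra with no nonzero finite-dimensional one-sided ideal;*
- *for all $m,n\ge1$, if $A$ is an ordinary finite-dimensional hereditary algebra.*

*If $G_n$ is not full, Howe duality fails for $(m,n)$ for all large $m$.*

*Proof.* We use the link between fullness and Howe duality from [DKMZ, §12]. We have $S^d(V_m'\otimes_AV_n)\cong P\otimes_WV_n^{\otimes d}$, where $P=V_m'^{\otimes d}$ is a finitely generated projective right $W$-module. Write $P=pW^{\oplus r}$ for an idempotent $p\in M_r(W)$.

The commutant of $\mathfrak{gl}_n(A)$ is then $pM_r(E_{n,d})p$. The algebra $U(\mathfrak{gl}_m(A))$ maps onto $\operatorname{End}_W(P)=pM_r(W)p$. So it maps onto the commutant whenever $\rho_{n,d}$ is onto. The converse holds for $m\ge d$, since $W$ is then a summand of $P$.

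The other commutant is treated by passing to the opposite superalgebra. Now apply Theorems 2 and 3(b). ∎
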